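\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Bounded basins of hyperbolic entire functions]{Bounded basins of hyperbolic entire functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergweiler, Fagella and Rempe-Gillen that characterises the bounded periodic Fatou components of a hyperbolic entire function and identifies them as quasidiscs. Boundedness is obtained from Koebe's theorems and the Schwarz--Pick lemma, through an estimate for the logarithmic derivative of the Riemann map.
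\end{abstract}

\maketitle

\section{Introduction}

For a hyperbolic polynomial, the immediate basin of a finite attracting fixed point is always a quasidisc. In transcendental dynamics, such a basin may instead be unbounded, with a very complicated boundary. Bergweiler, Fagella and Rempe-Gillen \cite{BFR} determined exactly when each case occurs. The purpose of this article is to prove their theorem by simpler means.

Let $f$ be a transcendental entire function, with Fatou set $F(f)$ and Julia set $J(f)$. An \emph{asymptotic curve} is a curve to infinity along which $f$ has a finite limit, called an \emph{asymptotic value}. We write $S(f)$ for the closure of the set of critical and asymptotic values, and $f\in\B$ if $S(f)$ is bounded. The function $f$ is \emph{hyperbolic} if $f\in\B$ and all points of $S(f)$ lie in basins of attracting cycles.

\begin{thm}[Periodic components {\cite[Theorem 1.10]{BFR}}]\label{thm:main}
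For a Fatou component $D$ of period $p\geq1$ of a hyperbolic transcendental entire function $f$, the following conditions are equivalent.
\begin{enumerate}[{\normalfont(a)}]
\item\label{c:quasi} $D$ is a quasidisc.
\item\label{c:jordan} $D$ is a Jordan domain.
\item\label{c:lc} There is a finite point of $\partial D$ at which $\Ch\setminus D$ is locally connected.
\item\label{c:bounded} $D$ is bounded.
\item\label{c:curve} No curve in $D$ tends to infinity.
\item\label{c:crit} The components in the cycle of $D$ contain finitely many critical points and no asymptotic curve.
\item\label{c:proper} The map $f^p\colon D\to D$ is proper.
\item\label{c:two} Two distinct points of $D$ each have finitely many preimages in $D$ under $f^p$.
\end{enumerate}
\end{thm}

Here Jordan domains and quasidiscs are taken in the sphere $\Ch$, so they are not assumed to be bounded. A set is locally connected at a point if that point has arbitrarily small connected neighbourhoods in the set, open or not. The global form of the theorem follows quickly.

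\begin{cor}[All components {\cite[Theorem 1.2]{BFR}}]\label{cor:all}
The Fatou components of a hyperbolic transcendental entire function are all bounded if and only if there is no asymptotic value and each component contains finitely many critical points. In that case they are all quasidiscs.
\end{cor}

\subsection*{Idea of the proof}
The main difficulty is to show that $D$ is bounded when $f^p\colon D\to D$ is proper. Let $\phi\colon\D\to D$ be a Riemann map, normalised so that $\phi(0)=0$ is the attracting periodic point, and put
\begin{equation}\label{eq:Phi}
 \Phi(\zeta):=(1-|\zeta|^2)\left|\frac{\phi'(\zeta)}{\phi(\zeta)}\right|.
\end{equation}
This function is bounded near the unit circle, as it is for any univalent map fixing $0$. In the coordinate $\zeta$, the dynamics is given by a finite Blaschke product. We show that a suitable iterate of it at least doubles $\Phi$ near the circle, while it multiplies $1-|\zeta|$ by at most a constant. Hence $\Phi$ decays like a power of $1-|\zeta|$, and $\log\phi$ converges uniformly along radii. This gives boundedness and continuity up to the boundary at once.

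\subsection*{Relation to earlier work}
The proof in \cite{BFR} starts from Rempe's theorem \cite[Lemma 5.1]{Rem09} on uniform expansion in the hyperbolic metric, which rests on estimates for that metric in multiply-connected domains. It constructs a smooth conjugacy to $z\mapsto z^d$ on an annulus, applies the Douady--Hubbard straightening theorem, and treats \ref{c:lc} using a theorem of Baker and Weinreich \cite{BW} on prime ends. Later extensions beyond the hyperbolic setting \cite{ARS,Par,YZZ} are based on expanding orbifold metrics. We need none of these tools. Like \cite{BFR}, we quote a classical theorem of Heins on the valence of entire functions. We use it only to show that \ref{c:two} implies \ref{c:proper}; the equivalence of the other seven conditions does not depend on it.

The individual ideas have precedents, and our contribution is the short route through them. Proposition \ref{prop:expansion} is a version, for points of the basin, of the expansion theorem of Rippon and Stallard \cite[Theorem C]{RS99}. For rational maps, it is well known that exponential expansion yields H\"older continuous Riemann maps; see \cite{GS} and \cite[Section 3]{PR}. Quasicircles are obtained by Sullivan's ``conformal elevator'', a possibility mentioned in \cite[Section 3]{BFR} and credited there to Bonk. Our treatment of \ref{c:lc} adapts the idea of \cite{BW} to attracting basins. The covering arguments are variants of \cite[Propositions 2.8 and 2.9]{BFR}; compare also \cite[Section 2]{RS17}.

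\subsection*{Structure of the article}
Section \ref{sec:prelim} contains background and three elementary lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:periodic}, and Corollary \ref{cor:all} in Section \ref{sec:all}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
The unit disc and unit circle are $\D$ and $\T$, and $B(z,r)$ is the open disc of radius $r$ about $z$. Closures and boundaries are taken in $\C$. The postsingular set $\P(f)$ is the closure of the forward orbit of $S(f)$. Recall that $f$ is a covering map over $\C\setminus S(f)$, and that $S(f^n)\subset\P(f)$ for all $n\geq1$.

\subsection*{Hyperbolicity and expansion near infinity}
We recall some standard facts about a hyperbolic function $f$. The compact set $S(f)$ is attracted uniformly to finitely many cycles, so $\P(f)$ is a compact subset of their basins. Moreover, every Fatou component lies in an attracting basin. Indeed, the boundary of a Siegel disc would lie in $\P(f)$ \cite[Theorem 7]{Ber}, so all limit functions of the iterates on a Fatou component are constant. Not all of them equal $\infty$ \cite[Theorem 1]{EL}, and the finite ones belong to $\P(f)$ \cite[Theorem 2]{Bak}. Components of attracting basins are simply-connected, by the maximum principle.

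The next lemma is \cite[Lemma 1]{EL}; we include the proof in the form given in \cite{Rem21}.

\begin{lem}[Eremenko--Lyubich]\label{lem:EL}
If $g\in\B$ and $g(0)=0$, then $|zg'(z)/g(z)|\to\infty$ as $g(z)\to\infty$.
\end{lem}
\begin{proof}
Let $S(g)\subset B(0,R)$ and $|g(z)|>R$. The component $T$ of $\{|g|>R\}$ containing $z$ covers the punctured disc $\{|w|>R\}$. The degree is infinite, as otherwise $\infty$ would be a pole of $g$. So there is a conformal map $\psi$ of $\{\operatorname{Re}\xi>\log R\}$ onto $T$ with $g\circ\psi=\exp$. Since $0\notin T$, Koebe's quarter theorem at $\psi^{-1}(z)$ gives
\[ |z|\geq \frac14\,\log\frac{|g(z)|}{R}\cdot\left|\frac{g(z)}{g'(z)}\right|.\qedhere \]
\end{proof}

\subsection*{Plane domains}
Besides Koebe's theorems, we use three textbook results; see \cite[Section 1.1, Proposition 2.14 and Section 5.4]{Pom}.
\begin{itemize}
\item \emph{Janiszewski's theorem.} If two closed subsets of $\Ch$ have connected intersection, and neither separates two given points, then their union does not separate these points.
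\item \emph{Crosscuts.} If $\phi\colon\D\to D$ is conformal and $\sigma$ is a crosscut of $D$ with distinct endpoints, then $\phi^{-1}(\sigma)$ is a crosscut of $\D$ with distinct endpoints.
\item \emph{Ahlfors' criterion.} A bounded Jordan domain is a quasidisc if and only if there is $C$ such that any two boundary points $x,y$ are joined by a boundary arc of diameter at most $C|x-y|$. It is enough to check this when $x$ and $y$ are close.
\end{itemize}

\subsection*{Preimages of simply-connected domains}
In the next three statements, $g$ is any non-constant entire function.

\begin{lem}[Preimages of Jordan domains]\label{lem:jordan}
Let $U$ be a bounded Jordan domain with $\partial U\cap S(g)=\emptyset$, and let $\widetilde U$ be a component of $g^{-1}(U)$. Then either $\widetilde U$ is a bounded Jordan domain, or it contains both a curve to infinity and infinitely many preimages of some point.
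\end{lem}
\begin{proof}
Take an annular collar $A$ around $\partial U$ that is disjoint from $S(g)$, and a component $\widetilde A$ of $g^{-1}(A)$ that meets $\partial\widetilde U$. Since $\widetilde A$ covers $A$, the preimage of $\partial U$ in $\widetilde A$ is a single curve $\Gamma$, and the preimage $H$ of $A\cap U$ in $\widetilde A$ is connected. As $H$ meets $\widetilde U$, it is contained in $\widetilde U$.

If the covering has infinite degree, then the core curve of $A\cap U$ lifts to a curve to infinity in $H$, which covers it infinitely often. Otherwise $\Gamma$ is a Jordan curve, and $g$ maps its inside into $U$ by the argument principle. The inside is then a component of $g^{-1}(U)$. It meets $H$, so it equals $\widetilde U$.
\end{proof}

\begin{lem}[Finite fibres]\label{lem:fibres}
Let $V\neq\C$ be a simply-connected domain. If a component $\widetilde V$ of $g^{-1}(V)$ contains finitely many critical points and no asymptotic curve, then each $a\in V$ has finitely many preimages in $\widetilde V$.
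\end{lem}
\begin{proof}
Let $\chi\colon\D\to V$ be conformal with $\chi(0)=a$, and let $z\in\widetilde V$ be a non-critical preimage of $a$. Continue the solution of $g\circ\psi=\chi$, $\psi(0)=z$, to the largest possible disc $B(0,\rho)\subset\D$. If $\rho=1$, then $\psi(\D)$ is open and closed in $\widetilde V$, so $z$ is the only preimage.

Otherwise $\psi$ has a singularity $\omega$ with $|\omega|=\rho$. The cluster set of $\psi(t\omega)$ as $t\to1$ is connected and lies in the countable set $g^{-1}(\chi(\omega))\cup\{\infty\}$, so it is a single point $c$. By assumption $c\neq\infty$. Hence $c\in\widetilde V$, and $c$ is critical because $\omega$ is singular. Thus $z$ is the initial point of a lift of $\chi([0,\omega))$ that avoids the critical points and ends at $c$. Now $c$ determines $\omega$, and the number of such lifts is at most the local degree of $g$ at $c$. So there are finitely many possibilities for $z$.
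\end{proof}

\begin{thm}[Heins {\cite[Theorem 4$'$]{Hei}}]\label{thm:heins}
Let $V$ be a simply-connected domain and $\widetilde V$ a component of $g^{-1}(V)$. If two distinct points of $V$ have finitely many preimages in $\widetilde V$, then so does every point of $V$.
\end{thm}

\section{Periodic Fatou components}\label{sec:periodic}

Let $f$, $D$ and $p$ be as in Theorem \ref{thm:main}, and set $g:=f^p\in\B$. After a translation, the attracting fixed point of $g$ in $D$ is $0$. Let $\phi\colon\D\to D$ be conformal with $\phi(0)=0$, and put
\[ b:=\phi^{-1}\circ g\circ\phi,\qquad U_s:=\phi(B(0,s))\quad(0<s<1). \]
Then $b(0)=0$ and $|b'(0)|<1$, so $g(U_s)\subset U_s$ by the Schwarz lemma. Since $\P(f)$ is compact and disjoint from $\partial D$, we can fix $r_0<r<1$ with $\P(f)\cap D\subset U_{r_0}$. Define
\[ P:=\P(f)\cup\overline{U_{r_0}},\qquad X:=D\setminus U_r. \]
The set $P$ is a compact neighbourhood of $0$, disjoint from $\overline X$, and $g(P)\subset P$. Every iterate of $g$ is a covering map over $\C\setminus P$.

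\subsection*{Finite degree implies boundedness}
We measure derivatives by
\[ Q_n(z):=\left|\frac{z\,(g^n)'(z)}{g^n(z)}\right|. \]

\begin{prop}[Expansion]\label{prop:expansion}
There is $N\geq1$ such that $Q_N(z)\geq2$ whenever $z\in D$ and $g^N(z)\in X$.
\end{prop}
\begin{proof}
As $P$ is compact and disjoint from $\overline X$, there is $\delta>0$ such that $B(w,4\delta|w|)$ misses $P$ for all $w\in X$. Suppose that $z\in D$ and $w=g^n(z)\in X$. The branch of $g^{-n}$ taking $w$ to $z$ is univalent on this disc and omits $g^{-n}(P)$. By Koebe's quarter theorem, its image contains $B(z,\delta|z|/Q_n(z))$. Therefore
\begin{equation}\label{eq:koebe}
 Q_n(z)\geq\frac{\delta\,|z|}{\dist(z,g^{-n}(P))}\geq\delta,
\end{equation}
where the second inequality holds because $0\in g^{-n}(P)$.

By Lemma \ref{lem:EL}, there is $R$ such that $Q_1(z)\geq2/\delta$ when $|g(z)|>R$. The sets $g^{-n}(P)$ increase and cover $D$. So $\dist(z,g^{-n}(P))\to0$ uniformly on the compact set $\{z\in\overline X\colon|z|\leq R\}$, which does not contain $0$. By \eqref{eq:koebe}, there is thus $m\geq1$ such that $Q_m(z)\geq2/\delta$ whenever $z,g^m(z)\in X$ and $|z|\leq R$.

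Take $N:=m+1$. If $z\in D$ and $g^N(z)\in X$, then $g(z)\in X$ and
\[ Q_N(z)=Q_1(z)\,Q_m(g(z)). \]
Both factors are at least $\delta$. The first is at least $2/\delta$ if $|g(z)|>R$, and the second is at least $2/\delta$ otherwise.
\end{proof}

\begin{prop}[Extension of the Riemann map]\label{prop:extension}
If $g\colon D\to D$ is proper, then $\phi$ extends to a continuous map $\overline\D\to\C$. In particular, $D$ is bounded.
\end{prop}
\begin{proof}
Here $b$ is a finite Blaschke product. Choose $L>1$ with $|(b^N)'|\leq L$ on $\overline\D$. Then $1-|b^N(\zeta)|\leq L(1-|\zeta|)$. So, writing $t_k:=1-(1-r)L^{-k}$, we have
\begin{equation}\label{eq:lipschitz}
 |\zeta|\geq t_{k+1}\quad\Longrightarrow\quad|b^N(\zeta)|\geq t_k\geq r\qquad(k\geq0).
\end{equation}
Let $\Phi$ be as in \eqref{eq:Phi}, and suppose that $|b^N(\zeta)|\geq r$. Logarithmic differentiation of $\phi\circ b^N=g^N\circ\phi$ gives
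\[ \left|\frac{\phi'}{\phi}(b^N(\zeta))\right|\,|(b^N)'(\zeta)|=Q_N(\phi(\zeta))\left|\frac{\phi'}{\phi}(\zeta)\right|. \]
Multiply by $1-|\zeta|^2$, and apply the Schwarz--Pick lemma on the left and Proposition \ref{prop:expansion} on the right. The result is
\begin{equation}\label{eq:double}
 \Phi(b^N(\zeta))\geq2\,\Phi(\zeta).
\end{equation}
Koebe's inequality $|\zeta\phi'(\zeta)/\phi(\zeta)|\leq(1+|\zeta|)/(1-|\zeta|)$ shows that $\Phi\leq4/r$ for $|\zeta|\geq t_0=r$. By \eqref{eq:lipschitz}, \eqref{eq:double} and induction, $\Phi\leq2^{-k}\cdot4/r$ for $|\zeta|\geq t_k$. Hence
\[ \int_{t_k}^{t_{k+1}}\left|\frac{\phi'}{\phi}(s\omega)\right|ds\leq2^{-k}\cdot\frac{4\log L}{r}\qquad(\omega\in\T). \]
These bounds are summable. So $\phi(t\omega)=\phi(r\omega)\exp\int_r^t\omega\,(\phi'/\phi)(s\omega)\,ds$ converges to a finite limit as $t\to1$, uniformly in $\omega$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
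We shall twice use the following fact. If $b$ extends holomorphically across an open subset of $\T$, with $|b|=1$ there, then on this subset
\begin{equation}\label{eq:circle}
 \frac{d}{d\theta}\arg b(e^{i\theta})>1.
\end{equation}
Indeed, $\log|b(\zeta)/\zeta|$ is negative in $\D$ and vanishes on the subset. Its radial derivative there is positive by Hopf's lemma, and \eqref{eq:circle} follows from the Cauchy--Riemann equations.

It is convenient to add one more condition to the list:
\begin{enumerate}
\item[($*$)] every point of $D$ has finitely many preimages in $D$ under $g$.
\end{enumerate}
We prove that
\begin{gather*}
 \text{\ref{c:quasi}}\Rightarrow\text{\ref{c:jordan}}\Rightarrow\text{\ref{c:lc}}\Rightarrow\text{\ref{c:bounded}}\Rightarrow\text{\ref{c:curve}}\Rightarrow\text{\ref{c:proper}}\Rightarrow\text{\ref{c:quasi}},\\
 \text{\ref{c:bounded}}\Rightarrow\text{\ref{c:crit}}\Rightarrow(*)\Rightarrow\text{\ref{c:proper}}\Rightarrow\text{\ref{c:two}}\Rightarrow(*).
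\end{gather*}
The implications \ref{c:quasi}$\Rightarrow$\ref{c:jordan}$\Rightarrow$\ref{c:lc}, \ref{c:bounded}$\Rightarrow$\ref{c:curve} and \ref{c:proper}$\Rightarrow$\ref{c:two} are immediate. If $D$ is bounded, then each $f^j(D)$ is a bounded domain with boundary in $J(f)$, and hence a whole Fatou component. So \ref{c:bounded}$\Rightarrow$\ref{c:crit}. Lemma \ref{lem:fibres}, applied to $f$ at each step of the cycle, gives \ref{c:crit}$\Rightarrow(*)$, and Theorem \ref{thm:heins} gives \ref{c:two}$\Rightarrow(*)$. Three steps remain.

\begin{proof}[Each of \ref{c:curve} and $(*)$ implies \ref{c:proper}]
Let $r_0<s<1$ and $V_s:=D\cap g^{-1}(U_s)$. Contract $D$ onto $\overline{U_{r_0}}$ along the images of radii under $\phi$. Only points outside $S(g)$ move, and they stay outside it. So this lifts under $g$ to a deformation retraction of $D$ onto $D\cap g^{-1}(\overline{U_{r_0}})$, and the latter set is connected. During the deformation, points of $V_s$ remain in $V_s$. Hence $V_s$ is connected, and is a component of $g^{-1}(U_s)$.

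Under either hypothesis, Lemma \ref{lem:jordan} shows that $V_s$ is bounded. Thus the preimage in $D$ of any compact subset of $D$ is bounded. It is also closed, because $g(\partial D)\subset J(f)$.
\end{proof}

\begin{proof}[Condition \ref{c:proper} implies \ref{c:quasi}]
Extend $\phi$ by Proposition \ref{prop:extension}. We first show that $\phi$ is injective on $\T$. If not, then $\phi$ maps the union of two radii onto a Jordan curve $\sigma\subset\overline D$ that meets $\partial D$ in a single point. The iterates of $g$ are uniformly bounded on $\overline D$, and hence on the inside $G$ of $\sigma$. So $G$ lies in the Fatou set, and $\overline G\cap\partial D$ is a single point. One of the two sectors between the radii is mapped into $G$. Thus $\phi$ is constant on an arc of $\T$, which the reflection principle forbids. We conclude that $D$ is a bounded Jordan domain.

To verify Ahlfors' criterion, put $\eta:=\dist(\partial D,P)>0$ and $\Lambda:=\max_\T|b'|$. Choose $\eps>0$ so that $\Lambda\eps\leq\pi$, and so that $\diam\phi(I)\leq\eta/2$ for all arcs $I\subset\T$ of length at most $\Lambda\eps$. By injectivity, there is $c>0$ such that the endpoints of $\phi(I)$ are at least $c$ apart whenever the length of $I$ lies in $[\eps,\pi]$.

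Let $I$ be a closed arc of length less than $\eps$, and let $x,y$ be the endpoints of $\phi(I)$. By \eqref{eq:circle}, some iterate $b^n$ maps $I$ homeomorphically onto an arc of length between $\eps$ and $\Lambda\eps$. With $x':=g^n(x)$ and $y':=g^n(y)$, we then have
\[ g^n(\phi(I))\subset\overline{B(x',\eta/2)}\qquad\text{and}\qquad|x'-y'|\geq c. \]
The branch $\psi$ of $g^{-n}$ taking $x'$ to $x$ is univalent on $B(x',\eta)$. It inverts $g^n$ on $\phi(I)$, by uniqueness of lifts. Koebe's growth theorem gives
\[ \diam\phi(I)\leq4\eta\,|\psi'(x')|\qquad\text{and}\qquad|x-y|\geq\tfrac49\,c\,|\psi'(x')|. \]
Hence $\diam\phi(I)\leq(9\eta/c)\,|x-y|$, and $D$ is a quasidisc.
\end{proof}

\begin{proof}[Condition \ref{c:lc} implies \ref{c:bounded}]
Let $E\subset\T$ be the open set of points near which $\phi$ is bounded. By compactness, it suffices to prove that $E=\T$.

We first show that $E\neq\emptyset$. By \ref{c:lc}, there are a disc $\Delta$ centred on $\partial D$ and a compact connected set $K\subset\C\setminus D$ that contains $\Delta\setminus D$. Choose two points of $\Delta\setminus D$, and a point $w\in\Delta\cap D$ not collinear with them. Follow the segments from $w$ towards these points until they first leave $D$. This gives a crosscut $\sigma$ of $D$ with distinct endpoints in $K$. The closed sets $K\cup\sigma$ and $\Ch\setminus D$ intersect in $K$, and neither separates two points of $D$ of large modulus. By Janiszewski's theorem, all such points lie in one component of $D\setminus\sigma$. So one of the two components is bounded. Since $\phi^{-1}(\sigma)$ is a crosscut of $\D$ with distinct endpoints, $E$ contains one of the open arcs between these endpoints.

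Next we show that $E$ is invariant. As $\zeta$ tends to a point of $E$, the values $\phi(\zeta)$ accumulate only at finite points of $J(f)$. The same is then true of $\phi(b(\zeta))=g(\phi(\zeta))$, so $|b(\zeta)|\to1$. Thus $b$ extends across $E$ by reflection. If $W$ is a small disc about $\omega\in E$, then $b(W)$ is a neighbourhood of $b(\omega)$, and $b(W)\cap\D=b(W\cap\D)$. On this set $\phi$ is bounded, because $\phi\circ b=g\circ\phi$ is bounded on $W\cap\D$. Hence $b(E)\subset E$.

If $E\neq\T$, then $E$ has a longest component $I$. By \eqref{eq:circle}, the set $b(I)\subset E$ is either a longer arc or all of $\T$. Both are impossible. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Hyperbolicity was used only to know that $D$ is an immediate attracting basin, and that $\P(f)$ is bounded and disjoint from $\partial D$. Theorem \ref{thm:main} therefore holds for any transcendental entire function and any component $D$ with these properties.
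\end{remark}

\section{Bounded Fatou components}\label{sec:all}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Asymptotic values of $f$ lie in $F(f)$, so any asymptotic curve has a tail in a Fatou component, which is then unbounded. A component with infinitely many critical points is also unbounded. Thus the stated conditions are necessary.

Conversely, suppose that they hold. By Theorem \ref{thm:main}, all periodic components are bounded quasidiscs. Every component is eventually periodic, so by induction it suffices to consider a component $\widetilde V$ of $f^{-1}(V)$, where the Fatou component $V$ is a bounded quasidisc. By Lemma \ref{lem:fibres}, each point of $V$ has finitely many preimages in $\widetilde V$. Since $\partial V\cap S(f)=\emptyset$, Lemma \ref{lem:jordan} shows that $\widetilde V$ is a bounded Jordan domain. Finally, $f$ has no critical points on the compact set $\partial\widetilde V$. So it maps short arcs of $\partial\widetilde V$ onto short arcs of $\partial V$ in a uniformly bi-Lipschitz manner, and Ahlfors' criterion passes from $V$ to $\widetilde V$.
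\end{proof}

\end{document}
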